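# Nearly sharp bounds for the convergence of empirical and occupation measures in 1-Wasserstein distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mean 1-Wasserstein distance between a probability measure on a Polish space and its empirical measure, up to a factor $C(\log\log n)^2$. Only a first moment is assumed. The best previous characterization leaves a factor of order $(\log n)^{3/2}$. Our formula is a minimum over reversible Markov chains, and under a transport-entropy inequality it gives upper and lower deviation bounds. We also prove that the factor lost by this formula is unbounded: it is at least of order $\sqrt{\log^* n}$ for some measures. The upper bound for the mean extends to occupation measures of Markov chains.

## 1. Introduction

### 1.1. Generalities

Let $(E,d)$ be a Polish space and $\mu$ a Borel probability measure on $E$ with a finite first moment. Given independent variables $X_1,\dots,X_n$ of law $\mu$, put
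$$L_n=\frac1n\sum_{i=1}^n\delta_{X_i}.$$
We ask how large $W_1(L_n,\mu)$ is, for a given $\mu$ and a given $n$.

Bolley, Guillin and Villani [8] proved deviation bounds on $\mathbb R^d$ under a transport-entropy inequality. Boissard [6, Theorem 2.2] extended them to Polish spaces, in the form
$$\mathbb P\big(W_1(L_n,\mu)\ge t\big)\le \exp\big[-n\,\alpha\big(t/2-\Gamma(\mathcal C_t,n)\big)\big].\tag{1.1}$$
Here $\alpha$ is the function in the transport inequality, and $\Gamma$ is computed from a covering number $\mathcal C_t$ of a set of Lipschitz functions. The proof combines concentration around the mean with the estimate $\mathbb EW_1(L_n,\mu)\le t/2+\Gamma(\mathcal C_t,n)$. To sharpen (1.1), one therefore has to understand the mean.

That problem goes back to Dudley [11]. Bounds in terms of dimension and moments can be found in [7, 12, 18, 10]. The closest result to ours is due to Boedihardjo [5, Theorem 1.3]. If $b_k$ is the least $W_1$ distance from $\mu$ to an average of $k$ Dirac masses, he shows that
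$$\frac1{22\sqrt{\log 2n}}\max_{2^k\le n}\sqrt{\frac{2^k}n}\,b_{2^k}\le \mathbb EW_1(L_n,\mu)\le5\sum_{2^k\le n}\sqrt{\frac{2^k}n}\,b_{2^k}.\tag{1.2}$$
The two sides can differ by a factor of order $(\log n)^{3/2}$. To our knowledge, this is the best two-sided estimate in terms of the geometry of $(E,d,\mu)$ that holds for every measure. The general theory of empirical processes [17] is accurate up to constants, but it leaves one with the task of finding an optimal chaining of the Lipschitz functions.

We introduce a deterministic quantity $\mathcal K_n(\mu)$ with the following properties.

- It equals $\mathbb EW_1(L_n,\mu)$ up to a factor $C(\log\log n)^2$, for all $E$, $\mu$ and $n$. In particular it always detects the correct power of $\log n$, as in the Ajtai–Komlós–Tusnády theorem [1]. Covering and quantization rates do not determine that power.
- The factor $C(\log\log n)^2$ cannot be replaced by a constant.
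- The upper bound also holds for pairwise independent samples and for stationary Markov chains with a spectral gap.

The rest of this section fixes notation. Section 2 contains the results and examples. Sections 3 and 4 prove the two main theorems, and Section 5 treats dependent samples. Auxiliary facts are collected in two appendices.

### 1.2. A short introduction to the tools

The letters $C,c$ denote positive universal constants that may change from line to line. We write $\preceq$ for the order on symmetric matrices, and $\log^*n$ for the number of iterations of the logarithm needed to bring $n$ to at most $1$.

**1.2.1. Transportation inequalities.** By Kantorovich–Rubinstein duality, $W_1(\mu,\nu)=\sup_{f\in\mathcal F}\int f\,d(\mu-\nu)$, where $\mathcal F$ is the set of real $1$-Lipschitz functions.

Let $\alpha$ be convex, increasing and left-continuous on $[0,\infty)$, with $\alpha(0)=0$. The measure $\mu$ satisfies an $\alpha(\mathcal T_d)$ inequality if $\alpha(W_1(\nu,\mu))\le H(\nu|\mu)$ for all $\nu$, where $H$ is relative entropy. By the tensorization theorem of Gozlan and Léonard ([13]; see [6, Lemma 3.1]), every $Z:E^n\to\mathbb R$ that is $\frac1n$-Lipschitz for the metric $\sum_i d(x_i,y_i)$ then satisfies
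$$\mu^{\otimes n}(Z\ge\mathbb EZ+t)\le e^{-n\alpha(t)},\qquad t\ge0.\tag{1.3}$$

**1.2.2. Reversible chains.** Let $\nu$ be a probability measure with finite support. Let $\mathsf q(x,y)$ be the jump rates of an irreducible continuous-time chain on that support, reversible for $\nu$. Its Dirichlet form is $\frac12\sum_{x,y}\nu(x)\mathsf q(x,y)(f(x)-f(y))^2$. Denote by $\lambda_j$ the nonzero eigenvalues of this form in $L^2(\nu)$, and by $e_j$ corresponding orthonormal eigenfunctions. Set
$$D(\mathsf q)=\frac12\sum_{x,y}\nu(x)\mathsf q(x,y)d(x,y)^2,\qquad \operatorname{Kem}(\mathsf q)=\sum_j\frac1{\lambda_j}.$$
The second number is Kemeny's constant, the mean time needed to hit a point drawn from $\nu$.

## 2. Results and applications

### 2.1. General bounds in the independent case

**Definition 2.1.** For finitely supported $\nu$, let $\kappa(\nu)=\inf_{\mathsf q}D(\mathsf q)\operatorname{Kem}(\mathsf q)$, which is $0$ for a Dirac mass. Define
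$$\mathcal K_n(\mu)=\inf_\nu\Big\{W_1(\mu,\nu)+\sqrt{\kappa(\nu)/n}\Big\},$$
where $\nu$ ranges over finitely supported probability measures on $E$.

**Theorem 2.2.** *Let $\Lambda_n=C(\log\log(n+16))^2$, for a suitable universal constant $C$. For every $\mu$ with a finite first moment and every $n\ge1$,*
$$\Lambda_n^{-1}\,\mathcal K_n(\mu)\le\mathbb EW_1(L_n,\mu)\le2\,\mathcal K_n(\mu).\tag{2.1}$$
*If $\mu$ also satisfies an $\alpha(\mathcal T_d)$ inequality, then for all $t\ge0$,*
$$\mathbb P\big(W_1(L_n,\mu)\ge2\mathcal K_n(\mu)+t\big)\le e^{-n\alpha(t)},\qquad
\mathbb P\big(W_1(L_n,\mu)\le\Lambda_n^{-1}\mathcal K_n(\mu)-t\big)\le e^{-n\alpha(t)}.$$

*Remark.* For large $n$, the proof gives $\Lambda_n=C(\log\log n)^{3/2}(\log\log\log n)^{1/2}$.

**Corollary 2.3.** *If $\mu$ satisfies an $\alpha(\mathcal T_d)$ inequality with $\alpha(t)=t^2/\sigma^2$, then for $t>0$,*
$$\mathbb P\big(W_1(L_n,\mu)\ge t\big)\le e^{\kappa_t/\sigma^2}e^{-nt^2/8\sigma^2},\qquad\kappa_t=\inf\{\kappa(\nu):W_1(\mu,\nu)\le t/4\}.$$

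*Proof.* By (3.1) below, the mean is at most $t/2+\sqrt{\kappa_t/n}$. Apply (1.3) and $(a-b)_+^2\ge a^2/2-b^2$. ∎

One would like (2.1) to hold with a constant in place of $\Lambda_n$. This is false.

**Theorem 2.4.** *For every $n\ge2$ there is a finitely supported probability measure $\mu$ on a Euclidean space such that*
$$0<\mathbb EW_1(L_n,\mu)\le\frac C{\sqrt{\log^*n}}\,\mathcal K_n(\mu).$$

### 2.2. Comments

The centering in Theorem 2.2 is optimal up to the factor $2\Lambda_n$ and the size of the fluctuations. Indeed, suppose that $\mathbb P(W_1(L_n,\mu)\ge\theta+t)\le e^{-n\alpha(t)}$ for all $t\ge0$. Integration and (2.1) give
$$\mathcal K_n(\mu)\le\Lambda_n\Big(\theta+\int_0^\infty e^{-n\alpha(t)}dt\Big).$$
By contrast, the centering in (1.1) can be too large by a power of $n$, as is noted in [6] for measures on $\mathbb R^d$.

The rates $\mathsf q(x,y)=\nu(y)$ give $\kappa(\nu)\le\frac12\operatorname{Card}(\operatorname{Supp}\nu)\operatorname{Diam}(\operatorname{Supp}\nu)^2$. Corollary 2.3 therefore contains [6, Theorem 2.5].

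The upper bound in (2.1) is elementary. It joins the coupling of [6, Lemma 4.1] with the classical idea of enclosing the Lipschitz functions in a Sobolev ellipsoid [17, 2, 4, 9]. The main contribution is the lower bound, which shows that this method is nearly optimal on every metric space.

The best factor in (2.1) lies between $c\sqrt{\log^*n}$ and $(\log\log n)^{3/2+o(1)}$. We do not determine its exact order. Theorem 2.4 also leaves open whether a different explicit formula is accurate up to a constant.

### 2.3. Examples of application

Any chain gives an upper bound for $\mathcal K_n$. Lower bounds come from the following inequality, proved in Lemma A.2. If $F:E\to\mathbb R^N$ is $1$-Lipschitz, and $\varphi:E\to\mathbb R^N$ satisfies $\int\varphi\,d\mu=0$, $\int\varphi\varphi^{\mathsf T}d\mu\preceq I$ and $|\varphi|\le\sqrt n$, then
$$\mathcal K_n(\mu)\ge\frac1{\sqrt n}\int\langle F,\varphi\rangle\,d\mu.\tag{2.2}$$

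**2.3.1. The cube.** For Lebesgue measure on $[0,1]^d$, take the simple random walk on a grid with about $n$ points, normalized by $D=1$. Its eigenvalues are comparable to $|j|^2$, for $j\in\mathbb N^d$ with $|j|\lesssim n^{1/d}$. Up to constants depending on $d$, this gives the classical rates $n^{-1/2}$, $\sqrt{\log n/n}$ and $n^{-1/d}$ for $d=1$, $d=2$ and $d\ge3$.

**2.3.2. A circle times a Cantor set.** Equip $\mathbb D=\{\pm1\}^{\mathbb N}$ with the distance $2^{-k}$, where $k\geq 1$ is the first index at which two sequences differ.

**Example 2.5.** *Let $\mu$ be Haar measure on $(\mathbb R/\mathbb Z)\times\mathbb D$, with the sum metric. Then $\mathcal K_n(\mu)\asymp n^{-1/2}(\log n)^{3/4}$. Hence*
$$\mathbb EW_1(L_n,\mu)=n^{-1/2}(\log n)^{3/4+o(1)}.$$

*Proof.* Let $m=\lceil\log_2n\rceil$. Discretize the circle at mesh $2^{-m}$ and keep $m$ digits in $\mathbb D$. This costs at most $2/n$ in $W_1$. Let the first coordinate jump to each neighbour at rate $4^m$. For each $k\le m$, resample the digits $k,\dots,m$ at rate $4^k/m$. Then $D\le2$.

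The eigenfunctions are products of characters and Walsh functions, and $2^{k-1}$ Walsh functions have last digit $k$. Therefore
$$\operatorname{Kem}\le C+C\sum_{k\le m}2^k\sum_{j\in\mathbb Z}\frac1{j^2+4^k/m}\le Cm^{3/2}.$$

For the lower bound, take $k$ with $\sqrt m\le2^k\le n^{1/4}$. Let $\varphi_k$ list the functions $\sqrt2\cos(2\pi jx)w(y)$ and $\sqrt2\sin(2\pi jx)w(y)$, where $1\le j\le2^k/\sqrt m$ and $w$ is a Walsh function with last digit $k$. There are $N_k\asymp4^k/\sqrt m$ of them.

The block $F_k=2^{-k}N_k^{-1/2}\varphi_k$ has norm $2^{-k}$, depends on only $k$ digits of $y$, and is $2\pi/\sqrt m$-Lipschitz in $x$. So $F=(F_k)_k$ is $C$-Lipschitz. With $\varphi=(\varphi_k)_k$, inequality (2.2) gives $\sqrt n\,\mathcal K_n\ge c\sum_k2^{-k}\sqrt{N_k}\ge cm^{3/4}$ for large $n$. ∎

Up to constants, this space has the same covering numbers and the same $b_{2^k}$ as the unit square, where the rate is $\sqrt{\log n/n}$ [1]. Any general estimate that uses only the order of magnitude of those quantities must lose a power of $\log n$.

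### 2.4. Bounds in the dependent case

**Theorem 2.6.** *Let $X'_1,\dots,X'_N$ each have law $\mu$, and let $L'_N$ be their empirical measure. Suppose that, for some integer $1\le n\le N$ and all bounded measurable $h$,*
$$\operatorname{Var}\Big(\int h\,dL'_N\Big)\le\frac1n\operatorname{Var}_\mu(h).$$
*Then $\mathbb EW_1(L_N',\mu)\le2\mathcal K_n(\mu)\le2\Lambda_n\,\mathbb EW_1(L_n,\mu)$.*

*Remark.* Pairwise independent samples satisfy the hypothesis with $n=N$. A stationary Markov chain whose kernel has norm $r<1$ on the centered functions of $L^2(\mu)$ satisfies it whenever $n\le N(1-r)/(1+r)$.

## 3. Proof of Theorem 2.2

The deviation bounds follow from (2.1) and (1.3) with $Z=\pm W_1(L_n,\mu)$. It remains to prove (2.1).

For the upper bound, let $(X_i,Y_i)$ be independent optimal couplings of $\mu$ and a finitely supported $\nu$. Let $\nu_n$ be the empirical measure of the $Y_i$. Then $\mathbb EW_1(L_n,\nu_n)\le W_1(\mu,\nu)$, and Lemma A.1 applies to $\nu_n-\nu$ with $s=n^{-1/2}$. Thus
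$$\mathbb EW_1(L_n,\mu)\le2W_1(\mu,\nu)+\sqrt{\kappa(\nu)/n}.\tag{3.1}$$

For the lower bound, set $J=\lceil C_*\log(n+1)\rceil$ and $\ell=\log J$. The constant $C_*$ is chosen last, so that $J$ is large compared with all constants below. For a pseudometric $\rho$ on $[n]=\{1,\dots,n\}$, put
$$G(\rho)=\mathbb E\sup_f\sum_{i=1}^n g_i\,(f(i)-\bar f).$$
Here the $g_i$ are independent standard Gaussians, $f$ ranges over the $1$-Lipschitz functions for $\rho$, and $\bar f$ is the average of $f$.

**Proposition 3.1.** *Let $y_1,\dots,y_n$ be Euclidean vectors with sum zero, and let $S=\operatorname{tr}\big[(\sum_iy_iy_i^{\mathsf T})^{1/2}\big]$. With $d(i,j)=|y_i-y_j|$, we have $S\le C\ell^{3/2}G(d)$.*

We first deduce the lower bound in (2.1). Fix $x_1,\dots,x_n\in E$ and let $\nu=\frac1n\sum_i\delta_{x_i}$. Let $G$ be the Gaussian average for the pseudometric $d(x_i,x_j)$, and let $R$ be the same average with independent signs in place of the $g_i$. Lemma A.3 and Proposition 3.1 give $\sqrt{n\kappa(\nu)}\le C\ell^{3/2}G$.

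Split each $g_i$ according to whether $|g_i|\le s$. Use the contraction principle on the bounded part and Lemma A.1 on the rest. This gives
$$G\le sR+2e^{-s^2/8}\sqrt{n\kappa(\nu)}.$$
With $s=C\sqrt{\log\ell}$ the last term can be absorbed. Hence
$$\mathcal K_n(\mu)\le W_1(\mu,\nu)+C\ell^{3/2}\sqrt{\log\ell}\;R/n.$$
Now take $x_i=X_i$. Replacing $\bar f$ by $\int f\,d\mu$ changes $R$ by at most $nW_1(L_n,\mu)$. Symmetrization then gives $\mathbb ER\le3n\,\mathbb EW_1(L_n,\mu)$, and (2.1) follows.

The rest of the section proves Proposition 3.1. From now on, $d$ is the pseudometric in its statement.

### 3.1. Decomposition into scales

For a pseudometric $\delta$ on $[n]$, let $B_\delta(i,r)$ be the closed ball. Define
$$a(m)=m^{-1/2}-n^{-1/2},\qquad\Theta(\delta,r)=r\sum_{i=1}^na\big(|B_\delta(i,r)|\big).$$
Let $\mathcal M$ be the supremum of $\sum_{r\in\mathcal R}\Theta(\delta_r,r)$, where:

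- $\mathcal R$ is a set of at most $J$ positive numbers, any two of which differ by a factor of at least $2$;
- the $\delta_r$ are pseudometrics with $\sum_r\delta_r^2\le d^2$.

This supremum is finite, and $\Theta(d,r)\le\mathcal M$ for every $r$. By scaling, a family with $\sum_r\delta_r^2\le b^2d^2$ has $\sum_r\Theta(\delta_r,r)\le b\mathcal M$.

**Lemma 3.2.** $S\le C(G(d)+\mathcal M)$.

*Proof.* Let $s_1$ be the largest eigenvalue of $(\sum_i y_iy_i^{\mathsf T})^{1/2}$. Testing with linear functions gives $s_1\le CG(d)$. For $t\in2^{\mathbb Z}$, let $\Pi_t$ be the spectral projection of this matrix for $(t/2,t]$. Then $|\Pi_ty_i|\le t$ and
$$S\le2\sum_{t<2s_1}\sum_i|\Pi_ty_i|^2/t.$$
The terms with $t\le s_1/n$ or $|\Pi_ty_i|\le8t/\sqrt n$ contribute at most $Cs_1$. To every other term, attach the number $r\in2^{\mathbb Z}$ with $2r\le|\Pi_ty_i|<4r$. Then $2t/\sqrt n<r\le s_1$, so at most $J$ values of $r$ occur.

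Let $\theta:\mathbb R\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $[2,4]$ and to $0$ outside $(1,5)$. Put
$$\chi_r(y)=\theta(|y|/r)\,y,\qquad\delta_r(i,j)^2=\sum_t|\chi_r(\Pi_ty_i)-\chi_r(\Pi_ty_j)|^2.$$
Each $\chi_r$ is $6$-Lipschitz, and at most three of them are nonzero at a given point. Hence $\sum_r\delta_r^2\le Cd^2$.

Suppose that $r$ is attached to $(i,t)$, and let $e=\Pi_ty_i/|\Pi_ty_i|$. Every $j\in B_{\delta_r}(i,r)$ has $\langle y_j,e\rangle\ge r$, whereas $\sum_j\langle y_j,e\rangle^2\le t^2$. So this ball has $m\le t^2/r^2\le n/4$ points, and $a(m)\ge r/(2t)$. Summing the geometric series in $t$, the terms with a given $(i,r)$ contribute at most $Cr\,a(m)$. Their total is at most $C\mathcal M$. ∎

### 3.2. A random Lipschitz function

As in [1], we will add bumps with random coefficients at many scales. In our setting their gradients may be orthogonal, so that $J$ scales would produce a gradient of size $\sqrt J$. To prevent this, each new bump comes with a deformation that contracts the existing gradient in most directions. We control the deformations by a matrix potential with a moving barrier, an idea borrowed from [3].

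Let $K\le J$, and let $\tau_1,\dots,\tau_K>0$ satisfy $\tau_{k+1}\le J^{-10}\tau_k$. Let $\mathcal A$ be the disjoint union of finite sets $\mathcal A_1,\dots,\mathcal A_K$. Equip the convex set
$$\mathcal X=\Big\{z\in[0,\infty)^{\mathcal A}:\sum_{A\in\mathcal A_k}z_A\le\tau_k\text{ for all }k\Big\}$$
with the Euclidean metric. Let $(\gamma_A)_{A\in\mathcal A}$ be independent standard Gaussians.

**Lemma 3.3.** *For each $k$ and each $A\in\mathcal A_k$, let $Y_A\subset\mathcal X$ be a nonempty set with at most $J^4$ points and diameter at most $J^2\tau_k$. Let $Z\subset\mathcal X$ be finite. There are deterministic functions $\psi_A\ge0$, and a $C\ell$-Lipschitz function $f$ on $Z$ depending measurably on $\gamma$, such that for $A\in\mathcal A_k$ and $z\in Z$:*

1. *$\psi_A(z)=0$ if $z_A=0$;*
2. *$\psi_A(z)\ge c\tau_k$ if $z_A=\tau_k$ and $\operatorname{dist}(z,Y_A)\le3\tau_k$;*
3. *$|\mathbb E[\gamma_Af(z)]-\psi_A(z)|\le J^{-9}\tau_k$.*

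*Proof.* **Step 1. Building a smooth Gaussian function.** We construct smooth functions $u_0=0,u_1,\dots,u_K$ that are linear in $\gamma$. The function $u_k$ involves only the coordinates and Gaussians of levels at most $k$. Let $\Sigma_k(z)$ be the covariance matrix of $\nabla u_k(z)$, and put
$$\beta_k=1+k/J,\qquad V_k(\Sigma)=-\log\det(I-\Sigma/\beta_k).$$
We prove by induction that, for $z,z'\in\mathcal X$,
$$\Sigma_k(z)\prec \beta_kI,\qquad V_k(\Sigma_k(z))\le C_1\ell^2+k/J,\tag{3.2}$$
$$\big(\mathbb E|\nabla u_k(z)-\nabla u_k(z')|^2\big)^{1/2}\le J|z-z'|/\tau_k.\tag{3.3}$$
For $u_0$ there is nothing to prove. Note that (3.2) implies $\Sigma_k\preceq2I$ and $\operatorname{tr}\Sigma_k\le C\ell^2$.

Fix $k\ge1$ and $A\in\mathcal A_k$, and write $\tau=\tau_k$. Let $z^-=I^-z$ be the orthogonal projection onto the coordinates of levels less than $k$. Choose $y_A\in Y_A$ and put
$$v_A=\nabla u_{k-1}(y_A),\qquad\Sigma=\Sigma_{k-1}(y_A),\qquad M=\beta_kI-\Sigma.$$
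Then $J^{-1}I\preceq M\preceq2I$ and $\Sigma=\Sigma I^-$. The matrices $M$, $\Sigma$ and $I^-$ commute.

Let $U,\eta,P$ be given by Lemma B.1 on the range of $I^-$, for the points $M^{1/2}y^-/\tau$ with $y\in Y_A$. These functions and their derivatives are always evaluated at $\xi=M^{1/2}z^-/\tau$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. For a small constant $c_0$, define
$$\phi_A(z)=\chi\Big(2-\frac{2z_A}\tau\Big)\,\chi\Big(\frac{|z^--y_A^-|}{J^3\tau}\Big),$$
$$\zeta_A=\frac{c_0\tau}\ell\,\phi_A^2\,M^{1/2}\nabla U,\qquad\psi_A=c_0\tau\,\phi_A^2\,e^U.$$
Finally, set
$$u_k=u_{k-1}+w_k,\qquad w_k=\sum_{A\in\mathcal A_k}\big(\langle v_A,\zeta_A\rangle+\gamma_A\psi_A\big).$$

Property 1 is clear. At a point as in property 2, we have $\phi_A=1$, and $e^{2U}\ge1/19$ by Lemma B.1. So property 2 holds too.

Lemma B.1 also bounds the derivatives of $\zeta_A$ and $\psi_A$ of orders $0$, $1$ and $2$, as multilinear maps, by
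$$C\tau_k,\qquad C,\qquad C\ell/\tau_k\tag{3.4}$$
respectively. Call $A\in\mathcal A_k$ *active at $z$* if $z_A>\tau_k/2$. At a point of $\mathcal X$, at most one index per level is active. On a segment $[z,z']\subset\mathcal X$, only indices active at $z$ or $z'$ contribute to $w_k$. Since $\mathbb E|v_A|^2\le C\ell^2$, the left side of (3.3) is at most $(J^{-9}+C\ell^2)|z-z'|/\tau_k$. This proves (3.3).

**Step 2. Bounding the potential.** Fix $z\in\mathcal X$. If $\phi_A(z)=0$ for all $A\in\mathcal A_k$, then $\Sigma_k(z)=\Sigma_{k-1}(z)$, and (3.2) follows from $V_k\le V_{k-1}$.

Otherwise, let $A$ be the unique index of level $k$ with $\phi=\phi_A(z)\ne0$. Put $\omega=\phi^2\eta\le1$ and $\mathbf n=\tau M^{-1/2}\nabla\phi_A(z)$. Since $M$ acts as $\beta_k$ on the coordinate $A$, we have $|\mathbf n|\le C$ and $|\mathbf n^-|\le CJ^{-5/2}$.

Differentiation gives $D\zeta_A=M^{1/2}XM^{1/2}$ and $\nabla\psi_A=M^{1/2}b$, where
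$$X=-\frac{c_0\omega}\ell I^-+X_1,\qquad X_1=\frac{c_0}\ell\big(\phi^2P+2\phi\,\nabla U\,\mathbf n^{\mathsf T}\big),\qquad b=c_0e^U(\phi^2\nabla U+2\phi\,\mathbf n).$$
Lemma B.1 and the identity $\Sigma\mathbf n=\Sigma\mathbf n^-$ yield
$$\|X_1\|_{HS}^2+|b|^2\le Cc_0^2\omega,\qquad\operatorname{tr}(\Sigma X_1)\le Cc_0(\omega+J^{-2}).\tag{3.5}$$

Consider $\tilde v=(I+D\zeta_A)^{\mathsf T}v_A+\gamma_A\nabla\psi_A$. As $\gamma_A$ is independent of $v_A$, its covariance $\tilde\Sigma$ satisfies
$$\beta_kI-\tilde\Sigma=M^{1/2}(I-\Delta)M^{1/2},\qquad\Delta=X^{\mathsf T}\Sigma+\Sigma X+X^{\mathsf T}M\Sigma X+bb^{\mathsf T}.$$
For small $c_0$ we have $\|\Delta\|\le\frac12$. Moreover,
$$\|\Sigma^{1/2}X\|_{HS}^2\le Cc_0^2\,\omega\,(1+\ell^{-2}\operatorname{tr}\Sigma).$$
Use (3.5) and the inequality $-\log(1-x)\le x+x^2$ for $|x|\le\frac12$. After decreasing $c_0$ if necessary, we obtain
$$\begin{aligned}V_k(\tilde\Sigma)-V_k(\Sigma)&=-\log\det(I-\Delta)\\&\le2\operatorname{tr}(\Sigma X)+C\|\Sigma^{1/2}X\|_{HS}^2+C|b|^2\\&\le c_0\,\omega\,\big(C'-\ell^{-1}\operatorname{tr}\Sigma\big)+J^{-2}.\end{aligned}$$
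The constants $c_0$ and $C'$ do not depend on $C_1$. There are two cases.

- If $\operatorname{tr}\Sigma\ge C'\ell$, then $V_k(\tilde\Sigma)\le V_{k-1}(\Sigma)+J^{-2}$.
- If $\operatorname{tr}\Sigma<C'\ell$, we use that the eigenvalues of $\Sigma/\beta_k$ are at most $1-\frac1{2J}$. By convexity, $V_k(\Sigma)\le2\ell\operatorname{tr}\Sigma\le2C'\ell^2$. Hence $V_k(\tilde\Sigma)\le C_1\ell^2$ for a suitable $C_1$.

In both cases, $V_k(\tilde\Sigma)\le C_1\ell^2+(k-1)/J+J^{-2}$.

It remains to pass from $\tilde\Sigma$ to $\Sigma_k(z)$. We have
$$\nabla u_k(z)-\tilde v=\nabla u_{k-1}(z^-)-\nabla u_{k-1}(y_A^-).$$
Since $|z^--y_A^-|\le J^3\tau_k$, this vector has $L^2$ norm at most $J^{-6}$, by (3.3) at level $k-1$. So $\Sigma_k(z)-\tilde\Sigma$ has trace norm at most $C\ell J^{-6}\le J^{-5}$.

As $\beta_kI-\tilde\Sigma\succeq I/(2J)$, every matrix $\Sigma'$ on the segment from $\tilde\Sigma$ to $\Sigma_k(z)$ satisfies $\beta_kI-\Sigma'\succeq I/(3J)$. Thus $V_k$ changes by at most $3J^{-4}$ along that segment. This proves (3.2).

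**Step 3. Truncation.** Call $z\in Z$ *$k$-regular* if, for every $j\le k$,

- $|\nabla u_j(z)|\le C_2\ell$, and
- $|v_A|+|\gamma_A|\le C_2\ell$ for the index $A\in\mathcal A_j$ active at $z$, if there is one.

By (3.2) and Gaussian concentration, for a suitable $C_2$ a given point fails to be $k$-regular with probability at most $CJe^{-\ell^2}\le J^{-20}$.

Let $z,z'$ be $k$-regular, at distance $s>0$. By (3.4), on $[z,z']$ and for $j\le k$,
$$|w_j|\le C\ell\tau_j,\qquad|\nabla w_j|\le C\ell,\qquad\|\nabla^2w_j\|\le C\ell^2/\tau_j.$$
Let $j_0$ be the number of $j\le k$ with $\tau_j\ge Js$. Taylor's formula gives
$$|u_{j_0}(z)-u_{j_0}(z')|\le C_2\ell s+C\ell^2s/J.$$
The level $j_0+1$, if present, contributes at most $C\ell s$ by the gradient bound. The later levels have $\sum_j\tau_j\le s$, so they contribute at most $C\ell s$ by the uniform bound. Thus, on the $k$-regular points, $u_k$ is $C_3\ell$-Lipschitz and $|w_k|\le C_3\ell\tau_k$.

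Set $f_0=0$. To define $f_k$, extend $u_k$ from the $k$-regular points to $Z$ by McShane's formula with constant $C_3\ell$. Then truncate the extension between the two functions $f_{k-1}\pm C_3\ell\tau_k$. If no point is $k$-regular, put $f_k=f_{k-1}$. By induction, $f_k$ is $C_3\ell$-Lipschitz, equals $u_k$ at the $k$-regular points, and depends only on the Gaussians of levels at most $k$.

Take $f=f_K$ and $A\in\mathcal A_k$. We have
$$\mathbb E[\gamma_Af_{k-1}]=0,\qquad\mathbb E[\gamma_Aw_k]=\psi_A,\qquad|f-f_k|\le C\ell J^{-10}\tau_k.$$
The variable $\gamma_A(f_k-f_{k-1}-w_k)(z)$ has $L^2$ norm at most $C\ell\tau_k$, and it vanishes when $z$ is $k$-regular. By Cauchy–Schwarz, its $L^1$ norm is at most $C\ell J^{-10}\tau_k$. Property 3 follows. ∎

### 3.3. Choosing the bumps

We use the following bound of Mendel and Naor [15, Lemma 3.1] for the Calinescu–Karloff–Rabani partition. For a finite metric space and $r>0$, there is a random partition $\mathcal Q$ into sets of diameter at most $r$ such that, for every point $i$ and every $0<t\le r/8$,
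$$\mathbb P\big(B(i,t)\subset\mathcal Q(i)\big)\ge\Big(\frac{|B(i,r/8)|}{|B(i,r)|}\Big)^{16t/r}.\tag{3.6}$$
Here $\mathcal Q(i)$ is the cell containing $i$. We may apply this to pseudometrics by giving distinct points at distance zero a sufficiently small distance.

Together with Lemma 3.2, the next lemma proves Proposition 3.1.

**Lemma 3.4.** $\mathcal M\le C\ell^{3/2}G(d)$.

*Proof.* **Step 1. Discarding points of fast volume growth.** Choose a family with $\sum_r\Theta(\delta_r,r)\ge\mathcal M/2$. Replace each $\delta_r$ by $\delta_r+d/J$. This does not decrease the sum, and now
$$d/J\le\delta_r\le2d,\qquad\sum_r\delta_r^2\le4d^2.$$
Write $m_r(i)=|B_{\delta_r}(i,r)|$, and give the pair $(i,r)$ the weight $r\,a(m_r(i))$. Call this pair *thick* if
$$|B_{\delta_r}(i,r/8)|\ge2^{-14}m_r(i)\quad\text{and}\quad|B_d(i,r/32)|\ge J^{-4}m_r(i).$$
If $m'\le\varepsilon m$ with $\varepsilon\le1$, then $a(m)\le\sqrt\varepsilon\,a(m')$. The pairs that are not thick therefore have total weight at most
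$$2^{-7}\cdot8\sum_r\Theta(\delta_r,r/8)+32J^{-2}\sum_r\Theta(d,r/32)\le\frac{\mathcal M}8+\frac{32\mathcal M}J\le\frac{\mathcal M}4.$$
So the thick pairs have total weight at least $\mathcal M/4$.

Split the radii into at most $C\ell$ classes, in each of which distinct radii differ by a factor of at least $J^{10}$. Fix a class $r_1>\dots>r_K$. Write $\delta_k,m_k$ for $\delta_{r_k},m_{r_k}$, and put $\tau_k=r_k/8$ and $\rho^2=\sum_k\delta_k^2$. Let $\mathcal M'$ be the weight of the thick pairs in this class. We claim that
$$\mathcal M'\le C\ell\,G(\rho)+C\mathcal M/J.\tag{3.7}$$

This suffices. Adding the optimal functions for the different classes gives $\sum_\rho G(\rho)\le G(\sum_\rho\rho)$, and $\sum_\rho\rho\le C\sqrt\ell\,d$ by Cauchy–Schwarz. Summing (3.7) thus yields $\mathcal M/4\le C\ell^{3/2}G(d)+C\ell\mathcal M/J$, and the last term can be absorbed.

**Step 2. Nested partitions.** Take independent partitions $\mathcal Q_k$ as in (3.6), for $\delta_k$ and $r_k$. Let $\mathcal P_k$ be the common refinement of $\mathcal Q_1,\dots,\mathcal Q_k$, with $\mathcal P_0=\{[n]\}$. Say that $i$ is *good at level $k$* if $(i,r_k)$ is thick and
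$$B_{\delta_k}(i,\tau_k)\subset\mathcal Q_k(i),\qquad B_d(i,J^2\tau_k)\subset\mathcal P_{k-1}(i).$$
For a thick pair, the first inclusion has probability at least $2^{-28}$. The second is independent of the first. Since $\delta_j\le2d$, it has probability at least $\prod_{j<k}n^{-32J^2\tau_k/r_j}\ge\frac12$. We can therefore fix partitions for which the good pairs have weight at least $c\mathcal M'$.

Since $\delta_k\ge d/J$, a point $i$ that is good at level $k$ satisfies
$$B_d(i,\tau_k/2)\subset B_{\delta_k}(i,\tau_k)\subset\mathcal P_k(i),\qquad|\mathcal P_k(i)|\le m_k(i)\le J^4|B_d(i,\tau_k/4)|.\tag{3.8}$$
Let $\mathcal A_k$ be the set of cells of $\mathcal P_k$ that contain such a point. Cells of different levels are regarded as distinct indices.

If $i$ is a good point of $A\in\mathcal A_k$, then every $j\in B_d(i,\tau_k/4)$ has $B_d(j,\tau_k/4)\subset A$. By (3.8), $|A|\,a(|A|)\le J^4\sum_{j\in A}a(|B_d(j,\tau_k/4)|)$. Consequently,
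$$\sum_k\tau_k\sum_{A\in\mathcal A_k}|A|\,a(|A|)\le4J^5\mathcal M.\tag{3.9}$$

Define $z(i)\in\mathcal X$ by
$$z(i)_A=\min\{\tau_k,\ \delta_k(i,[n]\setminus A)\},\qquad A\in\mathcal A_k,$$
where the distance to the empty set is infinite. Then $|z(i)-z(j)|\le\sqrt2\,\rho(i,j)\le3d(i,j)$.

In each $A\in\mathcal A_k$, choose a maximal set of good points at mutual $d$-distances greater than $\tau_k/2$. Let $Y_A$ be its image under $z$. By (3.8), $Y_A$ has at most $J^4$ points. Its diameter is at most $3Jr_k\le J^2\tau_k$.

Apply Lemma 3.3 with $Z=z([n])$. Then $\psi_A(z(i))=0$ for $i\notin A$, and $\psi_A(z(i))\ge c\tau_k$ at the good points of $A$.

**Step 3. Correlating with the noise.** For $A\in\mathcal A_k$, let $A^+$ be the cell of $\mathcal P_{k-1}$ containing $A$, and put
$$h_A=|A|^{-1/2}\Big(\mathbf 1_A-\frac{|A|}{|A^+|}\mathbf 1_{A^+}\Big).$$
At level $k$, these vectors are the images of orthonormal vectors under the $k$-th martingale difference projection of the filtration $(\mathcal P_k)$. Hence $\sum_Ah_Ah_A^{\mathsf T}\preceq I$.

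We may therefore write $g=\sum_A\gamma_Ah_A+g'$, where $g'$ is a centered Gaussian vector independent of $\gamma$. Each $h_A$ has sum zero, and $f\circ z$ is $C\ell$-Lipschitz for $\rho$. It follows that
$$C\ell\,G(\rho)\ge\sum_A\sum_ih_A(i)\,\mathbb E[\gamma_Af(z(i))].$$

We have $\|h_A\|_1\le2\sqrt{|A|}\,(1-|A|/n)\le4|A|\,a(|A|)$. By (3.9) and property 3, replacing the expectations by $\psi_A(z(i))$ changes the right side by at most $16J^{-4}\mathcal M$.

After this replacement, all terms are nonnegative. At a good point $i$ of $A\in\mathcal A_k$,
$$h_A(i)\ge a(|A|)-a(|A^+|)\ge a(m_k(i))-a\big(|B_d(i,J^2\tau_k)|\big).$$
Keeping only these terms, we find that the sum is at least
$$c\mathcal M'-CJ^{-2}\sum_k\Theta(d,J^2\tau_k)\ge c\mathcal M'-C\mathcal M/J.$$
This proves (3.7), and completes the proof of Theorem 2.2. ∎

## 4. Proof of Theorem 2.4

Fix an integer $m\ge9$, and put $\theta=3/\sqrt m$ and $\delta=\theta/(2m)$. Define
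$$T_1=2,\qquad\varepsilon_j=\frac{\delta^2}{8T_j},\qquad T_{j+1}=\big\lceil5^{1/\varepsilon_j^2}\big\rceil,\qquad T=T_m,\qquad N=T^4.$$
Then $T\ge m$ and $\log^*T\le Cm$.

We build Euclidean spaces $V_0=\{0\}\subset V_1\subset\dots\subset V_T$ with nested orthonormal bases. To obtain $V_k$, consider all pairs $(x,r)$ such that:

- $x\in V_{k-1}$, $|x|\le1$, and $x$ has at most $T$ nonzero coordinates, all in $T^{-3}\mathbb Z$;
- $r\in2^{\mathbb Z}\cap[1/T,1]$.

For each such pair, adjoin $N$ new basis vectors $e$. The $N$ points $x+re$ form a *star* $\sigma$, with centre $x_\sigma=x$ and radius $r_\sigma=r$. Distinct stars are disjoint. Their total number $N_*$ is at most $\exp(T^{CT})$, so $\log^*N_*\le Cm$.

The identity map has slope $1$ from each centre to each point of its star. Real Lipschitz functions must be much flatter on average.

**Lemma 4.1.** *There is a probability vector $(\pi_\sigma)$ such that every $1$-Lipschitz $f:V_T\to\mathbb R$ satisfies*
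$$\sum_\sigma\frac{\pi_\sigma}{Nr_\sigma^2}\sum_{z\in\sigma}\big(f(z)-f(x_\sigma)\big)^2\le\frac{36}m.\tag{4.1}$$

The proof looks for segments of nearly maximal slope. This idea comes from the theory of almost Fréchet differentiability [14].

*Proof.* Suppose not. By the minimax theorem, there are finitely many $1$-Lipschitz functions $f_a$ and probabilities $p_a$ with the following property: the map $\Phi=(\sqrt{p_a}f_a)_a$ satisfies $|\Phi(z)-\Phi(x_\sigma)|\ge2\theta r_\sigma$ for some point $z$ of every star $\sigma$. Note that $\Phi$ is $1$-Lipschitz.

For a rectangular box $Q$ with orthonormal edge directions $h_1,\dots,h_j$, let $b_i(Q)$ be the mean of $\partial_{h_i}\Phi$ over $Q$. Each $f_a$ has gradient of norm at most $1$ on $Q$, so
$$\sum_i|b_i(Q)|^2\le1.\tag{4.2}$$

We contradict (4.2) in at most $T$ *moves*. In the $k$-th move we choose a radius $r\in2^{\mathbb Z}\cap[1/T,1]$ and a point $x$ of the unit ball lying in the span of the vectors returned by earlier moves. Rounding the coordinates of $x$ towards zero gives an admissible centre in $V_{k-1}$ within distance $T^{-2}$. So there is a basis vector $e\in V_k\ominus V_{k-1}$ with
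$$|\Phi(x+re)-\Phi(x)|\ge2\theta r-2T^{-2}\ge\theta r.$$
The move returns this vector.

*Claim.* Let $1\le j\le m$, and suppose that at least $T_j$ moves remain. Let $x$ lie in the span of the vectors returned so far, and let $B(x,\rho)$ be contained in the unit ball, with $\rho/T_j\ge1/T$. Then at most $T_j$ further moves produce a $j$-dimensional box $Q\subset B(x,\rho)$ such that:

- $Q-x$ lies in the span of the newly returned vectors;
- all sides of $Q$ have length at least $\rho/T_j$;
- $|b_i(Q)|\ge\theta-j\delta$ for all $i\le j$.

For $j=1$, one move with $r\in(\rho/2,\rho]$ suffices. Assume the claim for $j$, and write $\varepsilon=\varepsilon_j$. To prove it for $j+1$, begin with a move at $x$ with $r\in(\rho/4,\rho/2]$. This gives a segment on which $\Phi$ has slope at least $\theta$.

Let $[p,q]$ be the current segment. Denote its length by $2R$, its midpoint by $x'$ and its unit direction by $h$. Write $\Phi(q)-\Phi(p)=2Rs\,u$, with $|u|=1$ and slope $s\in[\theta,1]$. Apply the claim for $j$ in $B(x',\varepsilon R)$. It gives a box $Q$ with $Q-x'$ orthogonal to $h$. Put
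$$t=\frac{\delta\varepsilon R}{2T_j}=\frac{4\varepsilon^2R}\delta,\qquad Q'=Q+[0,t]h.$$
Each $b_i$ is an average difference quotient between opposite faces. Hence, for $i\le j$,
$$|b_i(Q')-b_i(Q)|\le\frac{2t}{\varepsilon R/T_j}=\delta.$$
If $|b_{j+1}(Q')|\ge\theta-\delta$, we stop and output $Q'$.

Otherwise, some $y\in Q$ has $\langle\Phi(y+th)-\Phi(y),u\rangle\le(s-\delta)t$. Then
$$|\Phi(y)-\Phi(p)|+|\Phi(q)-\Phi(y+th)|\ge s(2R-t)+4\varepsilon^2R.$$
On the other hand, orthogonality gives
$$|y-p|+|q-y-th|\le2R-t+2\varepsilon^2R\le2R.$$
So one of the segments $[p,y]$ and $[y+th,q]$ has slope at least $s+\varepsilon^2$. We repeat the procedure with that segment.

Slopes never exceed $1$, so there are at most $\varepsilon^{-2}$ repetitions. At each one, the length of the segment is multiplied by a number in $[\frac14,\frac35]$. Both $Q'$ and the new segment lie within distance $\varepsilon R$ of the old segment, so everything stays in $B(x,\rho)$. All sides and radii are at least $\varepsilon^24^{-1/\varepsilon^2}\rho/8\ge\rho/T_{j+1}$. The number of moves is at most $1+T_j(1+\varepsilon^{-2})\le T_{j+1}$. This proves the claim.

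Take $j=m$, $x=0$ and $\rho=1$. The resulting box has $\sum_i|b_i|^2\ge m\theta^2/4=9/4$, contradicting (4.2). ∎

*Proof of Theorem 2.4.* Mix $\pi$ with the uniform distribution on stars, giving the latter weight $1/m$. Then $\pi_\sigma\ge1/(mN_*)$, and (4.1) holds with $37/m$ on the right.

Let $\mu$ give each point of $\sigma$ the mass $\mu_\sigma=(\pi_\sigma/(Zr_\sigma))^2$, where $Z$ is the normalizing constant. Since $Z^2\le NT^2$, the number $n_m=\max_\sigma1/\mu_\sigma$ satisfies $\log^*n_m\le Cm$. Let $n\ge n_m$.

For $z\in\sigma$, write $z=x_\sigma+r_\sigma e_z$, and let $\bar e_\sigma$ be the average of the $e_z$ over $\sigma$. Put $\varphi(z)=\mu_\sigma^{-1/2}(e_z-\bar e_\sigma)$. This function is centered, its covariance is an orthogonal projection, and $|\varphi|\le\sqrt n$. By (2.2) with $F$ the identity,
$$\mathcal K_n(\mu)\ge\frac{N-1}{\sqrt n}\sum_\sigma r_\sigma\sqrt{\mu_\sigma}=\frac{N-1}{Z\sqrt n}.$$

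Now let $\xi=L_n-\mu$, so that $\mathbb E\,\xi(A)^2\le\mu(A)/n$ for every set $A$. For $f\in\mathcal F$ with $f(0)=0$,
$$\int f\,d\xi\le\sum_\sigma\sum_{z\in\sigma}\xi(z)\big(f(z)-f(x_\sigma)\big)+\sum_\sigma|\xi(\sigma)|.$$
Apply Cauchy–Schwarz and (4.1) to the first sum, take the supremum over $f$, and then take expectations. We get
$$\begin{aligned}\mathbb EW_1(L_n,\mu)&\le\Big(\frac{37}m\sum_\sigma\frac{N^2r_\sigma^2\mu_\sigma}{n\pi_\sigma}\Big)^{1/2}+\sum_\sigma\sqrt{\frac{N\mu_\sigma}n}\\&\le\frac N{Z\sqrt n}\Big(\sqrt{\frac{37}m}+\frac1T\Big)\le\frac C{\sqrt m}\,\mathcal K_n(\mu).\end{aligned}$$
For large $n$, we can choose $m\ge c\log^*n$ with $n_m\le n$. For bounded $n$, any measure with two atoms works, by (2.1). ∎

## 5. Proof in the dependent case

*Proof of Theorem 2.6.* Let $\nu$ be finitely supported, and let $(X,Y)$ be an optimal coupling of $\mu$ and $\nu$. Given the $X_i'$, draw the $Y_i$ independently, each from the conditional law of $Y$ given $X=X'_i$. Let $\nu'$ be their empirical measure. Then $\mathbb EW_1(L_N',\nu')\le W_1(\mu,\nu)$.

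For a centered $e\in L^2(\nu)$, conditioning on the $X_i'$ gives
$$\mathbb E\Big(\int e\,d\nu'\Big)^2\le\frac1n\operatorname{Var}\big(\mathbb E[e(Y)|X]\big)+\frac1N\,\mathbb E\operatorname{Var}\big(e(Y)|X\big)\le\frac1n\int e^2d\nu.$$
Lemma A.1 yields $\mathbb EW_1(\nu',\nu)\le\sqrt{\kappa(\nu)/n}$. The triangle inequality gives the first bound of the theorem, and (2.1) gives the second. ∎

## Appendix A. Some facts on the quantity $\kappa$

We use the notation of Section 1.2.2. If $F$ is a $1$-Lipschitz map into a Euclidean space and $F_j=\int Fe_j\,d\nu$, then comparing Dirichlet forms gives
$$\sum_j\lambda_j|F_j|^2\le D(\mathsf q).\tag{A.1}$$

**Lemma A.1.** *Let $\xi$ be a random signed measure on the support of $\nu$. Suppose that $\mathbb E(\int e\,d\xi)^2\le s^2\int e^2d\nu$ whenever $\int e\,d\nu=0$. Then*
$$\mathbb E\sup_{f\in\mathcal F}\int\Big(f-\int f\,d\nu\Big)d\xi\le s\sqrt{\kappa(\nu)}.$$

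*Proof.* By (A.1) and Cauchy–Schwarz, the square of the supremum is at most $D(\mathsf q)\sum_j\lambda_j^{-1}(\int e_j\,d\xi)^2$. Take expectations and optimize over $\mathsf q$. ∎

**Lemma A.2.** *Inequality (2.2) holds.*

*Proof.* Let $(X,Y)$ be an optimal coupling of $\mu$ and $\nu$. The assumptions on $\varphi$ give $|\mathbb E[e_j(Y)\varphi(X)]|\le1$. Therefore
$$\mathbb E\langle F(X),\varphi(X)\rangle\le\sqrt n\,W_1(\mu,\nu)+\mathbb E\langle F(Y),\varphi(X)\rangle\le\sqrt n\,W_1(\mu,\nu)+\sum_j|F_j|.$$
By (A.1), the last sum is at most $\sqrt{D(\mathsf q)\operatorname{Kem}(\mathsf q)}$. Optimize over $\mathsf q$ and $\nu$. ∎

The next lemma is an analogue of the duality between fastest mixing and maximum variance unfolding [16].

**Lemma A.3.** *There is a $1$-Lipschitz map $F$ from the support of $\nu$ to a Euclidean space such that $\sqrt{\kappa(\nu)}\le\operatorname{tr}\big[(\operatorname{Cov}_\nu F)^{1/2}\big]$.*

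*Proof.* We may assume that $\nu$ is not a Dirac mass. On the centered functions of $L^2(\nu)$, let $\mathsf L_{xy}$ be the operator with quadratic form $(f(x)-f(y))^2$. Maximize $\operatorname{tr}Q^{1/2}$ over the compact convex set of $Q\succeq0$ such that $\operatorname{tr}(Q\mathsf L_{xy})\le d(x,y)^2$ for all $x\ne y$.

This set contains a positive multiple of $I$, and the square root has infinite slope at $0$. So a maximizer $Q$ is invertible. The Lagrange conditions give
$$Q^{-1/2}=\sum_{\{x,y\}}c_{xy}\mathsf L_{xy},$$
where $c_{xy}\ge0$, and $c_{xy}=0$ unless the corresponding constraint is tight.

The rates $\mathsf q(x,y)=c_{xy}/\nu(x)$ define a reversible irreducible chain with generator $-Q^{-1/2}$ on centered functions. It satisfies $D(\mathsf q)=\operatorname{Kem}(\mathsf q)=\operatorname{tr}Q^{1/2}$. If $Q$ has eigenvalues $s_j^2$ and orthonormal eigenfunctions $f_j$, then $F=(s_jf_j)_j$ has the required properties. ∎

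## Appendix B. A smoothed logarithmic distance

**Lemma B.1.** *Let $\ell\ge1$, and let $\xi_1,\dots,\xi_m$ be points of a Euclidean space, with $m\le e^{4\ell}$. Put*
$$s_j(\xi)=1+|\xi-\xi_j|^2,\qquad U=\frac1{2\ell}\log\sum_js_j^{-\ell}.$$
*Then $\nabla^2U=-\eta I+P$, where $0<\eta\le1$, $P\succeq0$, and*
$$\operatorname{tr}P\le4\ell\eta,\qquad|\nabla U|^2\le\eta,\qquad\max_js_j^{-1}\le e^{2U}\le e^4\eta.$$
*The third derivative of $U$ has norm at most $C\ell^2$ as a trilinear form.*

*Proof.* Let $p_j=s_j^{-\ell}/\sum_is_i^{-\ell}$, $v_j=(\xi-\xi_j)/s_j$, $\bar v=\sum_jp_jv_j$ and $\eta=\sum_jp_j/s_j$. Then
$$\nabla U=-\bar v,\qquad Dv_j=s_j^{-1}I-2v_jv_j^{\mathsf T},\qquad\nabla p_j=-2\ell p_j(v_j-\bar v).$$
Hence $\nabla^2U=-\eta I+P$, with
$$P=2\sum_jp_jv_jv_j^{\mathsf T}+2\ell\sum_jp_j(v_j-\bar v)(v_j-\bar v)^{\mathsf T}.$$
The bounds on $\operatorname{tr}P$ and $\nabla U$ follow from $|v_j|^2\le1/s_j$. One more differentiation, using the same formulas, bounds the third derivative.

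The lower bound on $e^{2U}$ is immediate. For the upper bound, Jensen's inequality gives
$$\eta=\frac{\sum_js_j^{-\ell-1}}{\sum_js_j^{-\ell}}\ge\Big(\frac1m\sum_js_j^{-\ell}\Big)^{1/\ell}\ge e^{-4}e^{2U}.\qquad∎$$
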